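# A short proof of homogenization for random quasiconformal mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivrii and Marković proved that a random quasiconformal mapping, whose Beltrami coefficient is chosen independently in the cells of a fine square grid, is close to a deterministic affine map. The law of the coefficient is arbitrary, so the distortion need not have any moments. We give a short proof, which also yields almost sure convergence. We construct a solution with stationary increments as a limit of uniformizing maps of random tori, and then apply the ergodic theorem.

## 1. Introduction

Identify $\mathbb Z^2$ with $\mathbb Z+i\mathbb Z$, and call the squares $Q_v=v+[0,1]^2$, $v\in\mathbb Z^2$, *cells*. Let $\mathbb D$ be the open unit disk. A *coefficient* is an array $\mu\in\mathbb D^{\mathbb Z^2}$, viewed as the function equal to $\mu(v)$ inside $Q_v$. A *solution* for $\mu$ is a continuous injective map $f:\mathbb C\to\mathbb C$ of class $W^{1,2}_{\rm loc}$ with
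$$
\bar\partial f=\mu\,\partial f\quad\text{a.e.},\qquad f(0)=0 .
$$
Solutions are locally quasiconformal. They are not assumed to be onto.

**Theorem.** *Let $\lambda$ be any probability measure on $\mathbb D$, and let the values $\mu(v)$ be independent with law $\lambda$. There is a deterministic, orientation-preserving, invertible real-linear map $A_\lambda$ with $A_\lambda(1)=1$ such that, almost surely, the following hold.*

1. *Solutions for $\mu$ exist, map onto $\mathbb C$, and are constant multiples of one another. One of them satisfies*
$$f(z)=A_\lambda(z)+o(|z|)\qquad(z\to\infty).$$
2. *Let $w_\delta$ be the homeomorphism of $\mathbb C$ that has Beltrami coefficient $\mu(z/\delta)$ and fixes $0$ and $1$. Then $w_\delta\to A_\lambda$ uniformly on compact sets as $\delta\to0$.*

*In particular, for every compact $E\subset\mathbb C$, every $\varepsilon>0$ and all sufficiently small $\delta$,*
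$$
\mathbb P\bigl(\|w_\delta-A_\lambda\|_{C(E)}<\varepsilon\bigr)\ge 1-\varepsilon. \tag{1}
$$

### Previous results

Statement (1) is Theorem 1.1 of Ivrii and Marković [IM], who also proved almost sure surjectivity. Their paper contains a separate theorem on Delaunay triangulations, which we do not treat.

Their proof of (1) occupies Sections 2–7 of [IM]. It estimates chemical distances in percolation, develops a compactness theory for "roughly quasiconformal" maps, and finds a direction of extremal stretching. It then promotes positive probability to high probability along a sequence of scales. A second percolation argument passes from these scales to all scales.

Astala, Rohde, Saksman and Tao [ARST] homogenize iterated singular integrals. They obtain almost sure convergence along dyadic scales for models with more general spatial structure, but require the distortion to be bounded or to have exponential tails. Lin [L] gives another approach for coefficients assembled with random orientations. Iofin [I] extends (1) to periodic partitions by adapting the proof in [IM]. To my knowledge, the method of [IM] is the only previous one that covers every $\lambda$.

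### What is new

The contribution is the proof, which needs none of the steps of [IM] listed above, no moduli of curve families and no singular integral estimates. It also strengthens (1) to almost sure convergence for every $\lambda$.

The idea is as follows. For a periodic coefficient, the solution can be scaled so that the image of a cell has mean area exactly $1$, however large the distortion is. A length–area inequality and a count of paths turn this into a moment bound for the diameter of that image, uniformly in the period. Letting the period grow gives a solution with stationary, integrable increments. Any such map is asymptotically linear.

Several ingredients are borrowed. Looking for a solution with stationary increments is the corrector method of Kozlov [Ko] and Papanicolaou–Varadhan [PV], and periodic approximation is a standard device in homogenization. Treating the degenerate cells as a subcritical percolation follows [M], [BP] and [IM]. The use of good grid lines and the maximum principle in Lemma 4 is adapted from Berger and Biskup [BB]. No result of these papers is assumed.

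## 2. Notation and classical tools

We write $|E|$ for the area of a set $E$, and put
$$
d(f)=\operatorname{diam}f(Q_0),\qquad T_v\mu=\mu(\cdot+v),\qquad T_vf=f(\cdot+v)-f(v).
$$
If $f$ is a solution for $\mu$, then $T_vf$ is a solution for $T_v\mu$. A random coefficient, map or pair $(\mu,f)$ is *stationary* if its law is invariant under all $T_v$, $v\in\mathbb Z^2$.

We use three textbook facts about quasiconformal maps; see [LV] and [AB].

**(Q1) Existence and uniqueness.** If $\sup|\mu|<1$, there is a solution onto $\mathbb C$ fixing $1$. It depends continuously, in the locally uniform topology, on $\mu\in L^\infty$. For any coefficient, two solutions differ by post-composition with a conformal map. Hence if one solution $f$ is onto, the solutions are exactly the maps $cf$ with $c\ne0$.

**(Q2) Analytic properties.** A solution is an open map and is absolutely continuous on almost every horizontal and vertical line. It satisfies $\|Df\|^2=\frac{1+|\mu|}{1-|\mu|}J_f$ a.e., and $\int_EJ_f=|f(E)|$ for Borel sets $E$.

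**(Q3) Compactness.** A uniformly bounded sequence of $K$-quasiconformal maps on a disk has a locally uniformly convergent subsequence. The limit is constant or $K$-quasiconformal. In the second case, if the Beltrami coefficients converge a.e., they converge to the coefficient of the limit map.

From probability we use Prokhorov's theorem, the ergodicity of i.i.d. fields, and Birkhoff's theorem in the following form.

**(B)** Let $T$ be an invertible measure-preserving map of a probability space, and let $h\in L^1$. The forward and backward averages of $h\circ T^n$ converge a.s. to the same limit, namely the conditional expectation of $h$ given the invariant sets. In particular $h\circ T^n=o(|n|)$ a.s. If $h=\mathbf 1_B$, the limit is positive a.s. on $B$.

## 3. A length–area inequality

Two distinct sites $v,v'\in\mathbb Z^2$ are *adjacent* if $Q_v\cap Q_{v'}\neq\emptyset$, so each site has eight neighbours. A *path* is a sequence of distinct sites in which consecutive sites are adjacent. For $S\subset\mathbb Z^2$, let $\partial S$ be the set of sites outside $S$ that are adjacent to a site of $S$.

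**Lemma 1.** *Let $f$ be a solution for $\mu$, and let $S$ be a finite set of sites containing $0$. Suppose that $|\mu(v)|\le k<1$ for all $v\in\partial S$, and put $K=\frac{1+k}{1-k}$. Then*
$$
d(f)\le\sqrt K\sum_{v\in\partial S}|f(Q_v)|^{1/2}.
$$

*Proof.* Let $\phi(z)$ be the $\ell^\infty$-distance from $z$ to $\bigcup_{v\in S}Q_v$. For $0<t<1$, the set $U_t=\{\phi\le t\}$ is a finite union of squares. Its boundary $\Gamma_t\subset\{\phi=t\}$ consists of finitely many horizontal and vertical segments.

A line that meets $f(Q_0)$ must meet the boundary of the compact set $f(U_t)$. This boundary lies in $f(\Gamma_t)$, since $f$ is open. Thus every orthogonal projection of $f(Q_0)$ to a line is an interval covered by the projection of $f(\Gamma_t)$. For almost every $t$ it follows that
$$
d(f)\le\operatorname{length}f(\Gamma_t)\le\int_{\Gamma_t}\|Df\|\,ds .
$$
The function $\phi$ is $1$-Lipschitz, and $\{0<\phi<1\}$ is covered by the cells $Q_v$ with $v\in\partial S$. Integrating over $t\in(0,1)$ with the coarea formula, and then using Cauchy–Schwarz and (Q2), we get
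$$
d(f)\le\sum_{v\in\partial S}\int_{Q_v}\|Df\|\le\sum_{v\in\partial S}\bigl(K\,|f(Q_v)|\bigr)^{1/2}.\qquad\square
$$

## 4. A stationary solution

Let $\mu$ be the i.i.d. coefficient of the Theorem, and let $N\ge2$. Keep the values of $\mu$ on the block $\{1,\dots,N-1\}^2$ and repeat them $N\mathbb Z^2$-periodically. Put $0$ at the remaining sites, which form *walls* between the blocks. Finally, translate the result by an independent uniform element of $\{0,\dots,N-1\}^2$.

This gives a stationary periodic coefficient $\mu_N$ with two further properties.

**(a)** $\mu_N\to\mu$ in law as $N\to\infty$, in the product topology.

**(b)** For every $k\in[0,1)$ and every fixed path of $n$ sites, the probability that $|\mu_N|>k$ along the whole path is at most $\lambda(\{|z|>k\})^n$.

To see this, condition on the translation. A connected set of sites that misses the walls lies in a single block, where the values are i.i.d. with law $\lambda$. Then (a) holds because a fixed box misses the walls with probability tending to $1$, and (b) holds because $\mu_N=0$ on the walls.

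**Lemma 2.** *There are solutions $f_N$ for $\mu_N$ such that $(\mu_N,f_N)$ is stationary and*
$$
1\le\mathbb E\,d(f_N)\le\|d(f_N)\|_{L^{3/2}(\mathbb P)}\le C,
$$
*where $C<\infty$ depends only on $\lambda$.*

*Proof.* **Normalization.** Each realization of $\mu_N$ takes finitely many values, so by (Q1) it has a solution $f$ onto $\mathbb C$. For $p\in N\mathbb Z^2\setminus\{0\}$, the map $T_pf$ is another solution, so
$$f(z+p)=c_pf(z)+f(p)$$
for some constant $c_p$. If $c_p\ne1$, the map $w\mapsto c_pw+f(p)$ has a fixed point $f(z)$. Then $f(z+p)=f(z)$, which is impossible. Hence $c_p=1$.

It follows that $f$ agrees on $N\mathbb Z^2$ with a real-linear map $L$, and that $f-L$ is periodic and therefore bounded. Since $f$ is onto, $L$ is invertible.

Multiply $f$ and $L$ by the unique complex constant that makes
$$|\det L|=1,\qquad L(1)>0,$$
and call the resulting solution $f_N$. By (Q1) it is a measurable function of $\mu_N$. Replacing $f$ by $T_vf$ does not change $L$, so the construction commutes with translations. Thus $(\mu_N,f_N)$ is stationary.

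The set $f_N([0,N)^2)$ is a fundamental domain for the lattice $L(N\mathbb Z^2)$, so it has area $N^2$. By stationarity,
$$
\mathbb E\,|f_N(Q_v)|=1\qquad\text{for every }v. \tag{2}
$$

**Lower bound.** Since $|L(1)|\,|L(i)|\ge|\det L|=1$, we have
$$
2N\le N|L(1)|+N|L(i)|=|f_N(N)|+|f_N(iN)|\le\sum_{j=0}^{N-1}\bigl(d(T_jf_N)+d(T_{ij}f_N)\bigr).
$$
Taking expectations gives $\mathbb E\,d(f_N)\ge1$.

**Upper bound.** Fix $k<1$ with $\lambda(\{|z|>k\})\le1/16$, and put $K=\frac{1+k}{1-k}$. Call a site $v$ *bad* if $|\mu_N(v)|>k$. Let $S$ consist of $0$ and of all sites that can be reached from $0$ by a path whose sites after the first are all bad. Because of the walls, $S$ is finite. By its definition, no site of $\partial S$ is bad.

If $v\in\partial S$ and $|v|_\infty=n$, then some path starting at $0$ continues through $n-1$ bad sites. There are at most $8^{n-1}$ candidate paths, so (b) gives
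$$
\mathbb P(v\in\partial S)\le 8^{n-1}16^{-(n-1)}=2^{-(n-1)}.
$$
Now apply Lemma 1, Minkowski's inequality, Hölder's inequality with $\frac23=\frac16+\frac12$, and (2):
$$
\begin{aligned}
\|d(f_N)\|_{3/2}
&\le\sqrt K\sum_{v\ne0}\bigl\|\mathbf 1_{\{v\in\partial S\}}\,|f_N(Q_v)|^{1/2}\bigr\|_{3/2}\\
&\le\sqrt K\sum_{v\neq0}\mathbb P(v\in\partial S)^{1/6}\,\bigl(\mathbb E|f_N(Q_v)|\bigr)^{1/2}\\
&\le\sqrt K\sum_{n\ge1}8n\,2^{-(n-1)/6}=:C.\qquad\square
\end{aligned}
$$

**Lemma 3.** *There is a stationary pair $(\mu,f)$ such that $\mu$ is i.i.d. with law $\lambda$, the map $f$ is either a solution for $\mu$ or identically zero, and*
$$\mathbb E\,d(f)<\infty,\qquad \mathbb P(f\not\equiv0)>0.$$

*Proof.* Give $\mathbb D^{\mathbb Z^2}$ the product topology and $C(\mathbb C,\mathbb C)$ the locally uniform topology. In their product, which is a Polish space, let $X$ be the set of pairs $(\mu,f)$ in which $f$ is a solution for $\mu$ or is identically zero.

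The set $X$ is closed. Indeed, along a convergent sequence the distortion is uniformly bounded on each disk. A nonzero limit map vanishes at $0$, so it is nonconstant on all large disks, and it is a solution by (Q3).

For any numbers $k_v<1$ and $m_v<\infty$, the set
$$
\{(\mu,f)\in X:\ |\mu(v)|\le k_v\text{ and }d(T_vf)\le m_v\text{ for all }v\}
$$
is compact. This follows from (Q3), since on each disk its nonzero maps are uniformly bounded and uniformly quasiconformal. By (b) and Lemma 2, the pair $(\mu_N,f_N)$ lies outside this set with probability at most
$$\sum_v\bigl(\lambda(\{|z|>k_v\})+C/m_v\bigr).$$
This bound does not depend on $N$, and it can be made arbitrarily small by the choice of $k_v$ and $m_v$.

By Prokhorov's theorem, a subsequence of $(\mu_N,f_N)$ converges in law to a pair $(\mu,f)\in X$. The limit is stationary because each $T_v$ is continuous, and $\mu$ has the required law by (a). The function $d$ is continuous, and the variables $d(f_N)$ are bounded in $L^{3/2}$, hence uniformly integrable. Lemma 2 therefore gives $1\le\mathbb E\,d(f)\le C$. $\square$

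## 5. Stationary maps are asymptotically linear

The next lemma does not involve quasiconformality.

**Lemma 4.** *Let $f:\mathbb C\to\mathbb C$ be a stationary random map that is continuous, open and injective, with $f(0)=0$ and $\mathbb E\,d(f)<\infty$. Then almost surely there is an invertible real-linear map $L$, possibly random, such that $f(z)=L(z)+o(|z|)$.*

*Proof.* **Along the axes.** We have $f(n+1)-f(n)=(T_nf)(1)$ and $|f(1)|\le d(f)$. By (B), almost surely $f(n)/n$ has a limit $a$ as $n\to\pm\infty$, and $\operatorname{diam}f(Q_n)=o(|n|)$. Hence
$$
f(x+iy)=ax+o(|x|)\qquad\text{as }x\to\pm\infty,\quad 0\le y\le1.
$$
In the same way, $f(x+iy)=by+o(|y|)$ as $y\to\pm\infty$ with $0\le x\le1$. These formulas show that $a$ and $b$ are unchanged when $f$ is replaced by $T_1f$ or $T_if$. So the random linear map
$$L(x+iy)=ax+by$$
is a.s. invariant under all $T_v$. The difference $g=f-L$ is $o(|z|)$ on both axes.

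**Along many lines.** Fix $\varepsilon>0$ and put
$$
M(f)=\sup_{z\in\mathbb R\cup i\mathbb R}\bigl(|g(z)|-\varepsilon|z|\bigr)<\infty .
$$
Apply (B), for $T_1$ and for $T_i$, to the events $\{M\le m\}$, $m\in\mathbb N$. Almost surely there is an $m$ such that $M(f)\le m$ and each of the sets
$$
\{n\in\mathbb Z:M(T_nf)\le m\},\qquad\{n\in\mathbb Z:M(T_{in}f)\le m\}
$$
has a positive limiting density in both directions. Call the corresponding lines $n+i\mathbb R$ and $in+\mathbb R$ *good*.

A point $\zeta$ on a good line is reached from $0$ by moving along an axis to a site $v$ with $M(T_vf)\le m$, and then moving perpendicularly. By the invariance of $L$,
$$
|g(\zeta)|\le|g(v)|+|g(\zeta)-g(v)|\le 2m+2\varepsilon|\zeta|. \tag{3}
$$

**Everywhere.** If a set of integers has a positive limiting density in both directions, the ratio of consecutive elements tends to $1$. So its gaps that meet $[-r,r]$ have length $o(r)$. Every $z$ therefore lies in a closed rectangle $R$ bounded by good lines, with $\operatorname{diam}R=o(|z|)$ as $z\to\infty$.

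Since $f$ is open, the function $\zeta\mapsto|f(\zeta)-L(z)|$ attains its maximum over $R$ on $\partial R$. By (3),
$$
|g(z)|\le\max_{\zeta\in\partial R}\bigl(|g(\zeta)|+|L(\zeta-z)|\bigr)\le2\varepsilon|z|+o(|z|).
$$
Taking $\varepsilon=1,\frac12,\frac13,\dots$ shows that $g(z)=o(|z|)$ almost surely.

**Invertibility.** Let $D$ be the invariant event $\{\det L=0\}$. On $D$, the set $f([0,n]^2)$ lies within distance $o(n)$ of a segment of length $O(n)$, so it has area $o(n^2)$. Put
$$h_v=\min\{1,|f(\operatorname{int}Q_v)|\}.$$
The sets $f(\operatorname{int}Q_v)$ are disjoint. By stationarity and bounded convergence,
$$
\mathbb E[\mathbf 1_Dh_0]=\mathbb E\Bigl[\mathbf 1_D\,\frac1{n^2}\sum_{v\in\{0,\dots,n-1\}^2}h_v\Bigr]\longrightarrow0 .
$$
But $h_0>0$ because $f$ is open. Hence $\mathbb P(D)=0$. $\square$

## 6. Proof of the Theorem

Let $G$ be the set of coefficients $\mu$ that have a solution of the form
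$$
f(z)=A(z)+o(|z|),\qquad A\text{ real-linear and invertible},\quad A(1)=1. \tag{4}
$$
Such an $f$ is proper and open, hence onto. By (Q1), every solution for $\mu$ is a multiple of $f$. Thus $A=A^\mu$ is determined by $\mu$. Moreover, $T_vf$ satisfies (4) with the same $A$. So the set $G$ and the function $\mu\mapsto A^\mu$ are translation invariant.

Both are measurable for the completion of the law of $\mu$. Indeed, the triples $(\mu,f,A)$ as in (4) form a Borel set, and projections of Borel sets are universally measurable [Ke, Theorem 21.10].

Take the pair $(\mu,f)$ from Lemma 3 and condition on the event $\{f\not\equiv0\}$. This event is invariant and has positive probability, so the conditioned map satisfies the hypotheses of Lemma 4. Dividing it by $L(1)$ gives a solution as in (4). Therefore
$$\mathbb P(\mu\in G)\ge\mathbb P(f\not\equiv 0)>0.$$
An i.i.d. field is ergodic. Hence $\mathbb P(\mu\in G)=1$, and $A^\mu$ is almost surely equal to a deterministic map $A_\lambda$.

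For $f$ as in (4), continuity gives $\sup_{|z|\le r}|f(z)-A_\lambda(z)|=o(r)$. Thus $\delta f(z/\delta)\to A_\lambda(z)$ locally uniformly as $\delta\to0$. These maps preserve orientation, so their invertible limit $A_\lambda$ does too. Since $A_\lambda(1)=1$,
$$
w_\delta(z)=\frac{\delta f(z/\delta)}{\delta f(1/\delta)}\longrightarrow A_\lambda(z)
$$
locally uniformly, almost surely. This proves parts 1 and 2. Almost sure convergence implies convergence in probability, which is (1). $\blacksquare$

**Remark.** Independence was needed only for ergodicity and for the path bound in Lemma 2. The same proof therefore applies to every stationary ergodic coefficient with the following property: for some $k<1$, the probability that $|\mu|>k$ along any given path of $n$ sites is at most $16^{-n}$.

Some condition beyond ergodicity is necessary. Let $K_n\ge1$, $n\in\mathbb Z$, be i.i.d. with infinite mean. The map $f(x+iy)=\int_0^xK_{\lfloor s\rfloor}\,ds+iy$ is a solution for a stationary ergodic coefficient, yet $w_\delta(i)\to0$ almost surely.

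## References

[AB] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960), 385–404.

[ARST] K. Astala, S. Rohde, E. Saksman and T. Tao, *Homogenization of iterated singular integrals with applications to random quasiconformal maps*, Rev. Mat. Iberoam. 38 (2022); arXiv:2006.11602.

[BB] N. Berger and M. Biskup, *Quenched invariance principle for simple random walk on percolation clusters*, Probab. Theory Related Fields 137 (2007), 83–120.

[BP] M. Biskup and T. Prescott, *Functional CLT for random walk among bounded random conductances*, Electron. J. Probab. 12 (2007), 1323–1348.

[I] M. Iofin, *Quasiconformal normalization of random meromorphic functions*, arXiv:2603.15715.

[IM] O. Ivrii and V. Marković, *Homogenization of random quasiconformal mappings and random Delauney triangulations*, arXiv:1905.07932.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

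[Ko] S. M. Kozlov, *The averaging of random operators*, Mat. Sb. 109 (1979), 188–202.

[L] P. Lin, *Dyadic cancellation of Beltrami coefficients*, preprint, math.stonybrook.edu/~bplin/papers/contractioncondense.pdf.

[LV] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[M] P. Mathieu, *Quenched invariance principles for random walks with random conductances*, J. Stat. Phys. 130 (2008), 1025–1046.

[PV] G. Papanicolaou and S. R. S. Varadhan, *Boundary value problems with rapidly oscillating random coefficients*, in Random Fields (Esztergom, 1979), North-Holland, 1981, 835–873.
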